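\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{clm}[thm]{Claim}
\theoremstyle{remark}
\newtheorem*{rmks}{Remarks}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\dK}{d_{\mathrm K}}
\newcommand{\dTV}{d_{\mathrm{TV}}}
\newcommand{\rnd}[1]{\lfloor #1\rceil}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cW}{\mathcal W}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Exact rates for Gaussian complex zeroes]{Gaussian complex zeroes on the disc:\protect\\ exact rates of convergence and local limit theorems}
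\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We count the zeroes of the hyperbolic Gaussian analytic function of intensity $L$ in a large disc. Buckley and Nishry proved that this count has a normal limit for $L\ge\frac12$ and a skewed limit for $L<\frac12$. For every $L\ge0$ we find the exact order of the Kolmogorov distance to the limit, and for $L>0$ we prove a local limit theorem, in total variation, with the same error. The rate has transitions at $L=\frac13,\frac12,\frac23$, and convergence is faster at one isolated intensity. In the normal regime the estimates are uniform in $L$. We also identify all the limit laws when $L$ varies with the radius and the mean count diverges. This settles a conjecture of Buckley and Nishry about $L\to0$.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Statement of results}
Let $\zeta_0,\zeta_1,\dots$ be independent standard complex Gaussians. For $L\ge0$ consider the Gaussian analytic function (GAF) on the unit disc
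\[
f_L(z)=\sum_{m\ge0}\sqrt{a_{m,L}}\,\zeta_mz^m,\qquad\text{where}\quad\sum_{m\ge0}a_{m,L}z^m=\begin{cases}(1-z)^{-L},&L>0;\\ \log\frac1{1-z},&L=0.\end{cases}
\]
Denote by $n_L(r)$ its number of zeroes in $\{|z|<r\}$, by $\mu$ and $\sigma^2$ the mean and variance of this number, and put $\hat n_L(r)=(n_L(r)-\mu)/\sigma$. Throughout, $G$ is a standard real Gaussian, independent of everything else. For $L<\frac12$ let
\[
X_L=\sum_m a_{m,L}(|\zeta_m|^2-1),\qquad c_L=\Big(\sum_m a_{m,L}^2\Big)^{-1/2}.
\]
Buckley and Nishry \cite[Theorem 1]{BN} proved that, as $r\to1$, the variable $\hat n_L(r)$ tends in law to $G$ if $L\ge\frac12$ is fixed or $L\to\frac12$, and tends in $L^2$ to $-c_LX_L$ if $0\le L<\frac12$ is fixed. We strengthen this theorem in three respects: we find the speed of convergence, we approximate the individual probabilities $\P[n_L(r)=k]$, and we let $L$ vary freely.

Write $\dK$ and $\dTV$ for the Kolmogorov and total variation distances, and $\rnd y$ for the integer nearest to $y$. Let
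\[
p_m=\frac{a_{m,L}r^{2m}}{\sum_ja_{j,L}r^{2j}},\qquad \Lambda_L(r)=\frac{\sum_m|m-\mu|^3p_m^3}{\big(\sum_m|m-\mu|^2p_m^2\big)^{3/2}}.
\]
By the Edelman--Kostlan formula \cite[Section 2.4]{HKPV}, $\mu=\sum mp_m$. For $L>0$ this equals $Lr^2/(1-r^2)$.

\begin{thm}\label{thm:clt}
There is an absolute constant $\mu_0$ such that, whenever $L\ge\frac12$ and $\mu\ge\mu_0$,
\[
\dK(\hat n_L(r),G)\simeq\Lambda_L(r)\qquad\text{and}\qquad\dTV\big(n_L(r),\rnd{\mu+\sigma G}\big)\lesssim\Lambda_L(r),
\]
with absolute implied constants. As $\mu\to\infty$ we have $\Lambda_L(r)\to0$ uniformly in $L\ge\frac12$. For fixed $L$,
\[
\Lambda_L(r)\overset{r\to1}\simeq\begin{cases}\big(\log\frac1{1-r}\big)^{-3/2},&L=\frac12;\\ (1-r)^{3L-3/2},&\frac12<L<\frac23;\\ (1-r)^{1/2}\log\frac1{1-r},&L=\frac23;\\ (1-r)^{1/2},&L>\frac23.\end{cases}
\]
\end{thm}

The next result involves the function
\begin{equation}\label{eq:series}
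\mathfrak s(L)=\sum_{\alpha\ge1}\frac{\Gamma(\alpha L-\frac12)}{\Gamma(\alpha L+1)},\qquad\tfrac14<L<\tfrac12.
\end{equation}
It has exactly one zero $L_*$, and $\frac13<L_*<\frac25$ (Lemma~\ref{lem:delta}).

\begin{thm}\label{thm:nonclt}
Fix $0\le L<\frac12$ and define
\[
\e_L(r)=\begin{cases}\big(\log\frac1{1-r}\big)^{-1},&L=0;\\ (1-r)^L,&0<L\le\frac13\text{ or }L=L_*;\\ (1-r)^{1-2L},&\frac13<L<\frac12,\ L\ne L_*.\end{cases}
\]
Then $\dK(\hat n_L(r),-c_LX_L)\simeq\e_L(r)$ as $r\to1$. If $L>0$ then also
\[
\dTV\big(n_L(r),\rnd{\mu-\sigma c_LX_L}\big)\lesssim\e_L(r).
\]
\end{thm}

Finally, following \cite{BN}, put $\Phi_0(y)=1-y^2$, $\Phi_1=0$ and
\[
\Phi_\eta(y)=\frac{\sqrt{1-\eta^2}}\eta\bigg(\frac{e^{-\eta y^2/(1-\eta)}}{1-\eta}-1\bigg),\qquad0<\eta<1.
\]

\begin{thm}\label{thm:all}
Let $L>0$ and $r$ vary along a sequence.
\begin{enumerate}[(i)]
\item If $L\to0$ and $r\to1$, then $\hat n_L(r)-\Phi_\eta(|\zeta_0|)\to0$ in $L^2$, where $\eta=(1-r^2)^L$.
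\item If $L\to L'\in(0,\frac12)$ and $r\to1$, then $\hat n_L(r)\to-c_{L'}X_{L'}$ in $L^2$.
\item We have $\hat n_L(r)\to G$ in law if and only if $\mu\to\infty$ and $\liminf L\ge\frac12$.
\end{enumerate}
\end{thm}

\begin{rmks}\leavevmode
\begin{enumerate}
\item It is conjectured at the end of \cite[Section 5]{BN} that $\hat n_L(r)\to\Phi_\eta(|\zeta_0|)$ in $L^2$ if $L\to0$, $r\to1$, $(1-r)^L\to\eta$ and $L/(1-r)\to\infty$. Part (i) proves this for $\eta<1$, without the last hypothesis. For $\eta=1$ it gives convergence to $0$ in probability. Convergence in $L^2$ is then impossible, because $\hat n_L(r)$ has variance $1$.
\item By passing to subsequences, Theorem~\ref{thm:all} gives every limit law of $\hat n_L(r)$ with $L>0$ and $\mu\to\infty$.
\item Rounding changes the Kolmogorov distance by $O(1/\sigma)$. Hence the total variation bounds are also sharp for fixed $0<L\le\frac23$. We do not prove that they are sharp for $L>\frac23$, and we do not prove a local limit theorem for $L=0$. The constants in Theorem~\ref{thm:nonclt} depend on $L$.
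\end{enumerate}
\end{rmks}

\subsection{Background and motivation}
For $L>0$ the zero set of $f_L$ is invariant in law under the automorphisms of the disc \cite[Chapter 2]{HKPV}. The growth of $\sigma^2$, with its transition at $L=\frac12$, was found by Buckley \cite{B}. The proof of the limit theorem in \cite{BN} belongs to a line of work starting with Sodin and Tsirelson \cite{ST}: the Wiener chaos expansion is truncated and the remaining terms are treated one at a time. For $L>\frac12$ the chaoses beyond the $K$-th carry a proportion of order $K^{-1/2}$ of the variance. This slow decay makes truncation unsuitable for sharp rates, and truncation also loses the fact that $n_L(r)$ is an integer.

The exception is $L=1$. Peres and Vir\'ag \cite{PV} showed that $n_1(r)$ is a sum of independent Bernoulli variables, so this case of Theorem~\ref{thm:clt} is classical; see \cite{FL} for finer results. We know of no earlier rate or local limit theorem for $n_L(r)$ with $L\ne1$.

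\subsection{Related work}
Zhu and Guo \cite{ZG} obtained normal approximation bounds for a GAF on an annulus by coupling it with $f_1$. For real zeroes of Gaussian trigonometric polynomials, Huang, Su and Wang \cite{HSW} proved a Wasserstein bound that is optimal up to logarithms.

Within a fixed Wiener chaos, the optimal rate in the CLT is governed by the third and fourth cumulants, by work of Bierm\'e, Bonami, Nourdin and Peccati \cite{BBNP,NP}. Their rates for the quadratic variation of fractional Brownian motion have a transition like ours at $L=\frac23$. Theorem~\ref{thm:clt} says that $n_L(r)$ converges at the rate given by the Lyapunov ratio of its second chaos, although for $L>\frac12$ that chaos does not dominate. Upper bounds for more general functionals of Hermite rank two appear in \cite{KN} (central case) and \cite{ALO} (non-central case).

Several of our tools are borrowed. Almost independence was used for Gaussian zeroes by Nazarov and Sodin \cite{NS}. Resampling a few variables to show that an integer-valued law is smooth is a standard device; see for instance \cite{RR}. Section~\ref{sec:chaos} uses Gaussian interpolation and repeated integration by parts, as in the Malliavin--Stein method \cite{BBNP,KN}.

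\bigskip
Section~\ref{sec:outline} describes the method. Sections~\ref{sec:llt} and~\ref{sec:chaos} contain the two approximation steps. Theorems~\ref{thm:clt}, \ref{thm:nonclt} and~\ref{thm:all} are proved in Sections~\ref{sec:clt}, \ref{sec:nonclt} and~\ref{sec:all}. Two explicit computations are left to the appendices.

The symbols $\lesssim$ and $O(\cdot)$ denote bounds up to a constant factor, and $\simeq$ denotes a two-sided bound. The positive constants $c,C$ may change from line to line. By $O(T^{-\infty})$ we mean $O(T^{-\nu})$ for every $\nu$. The norm in $L^p(\P)$ is $\|\cdot\|_p$.

\section{Outline of the method}\label{sec:outline}
Put $x=r^2$, $N=n_L(r)$, $\hat N=\hat n_L(r)$, $a_m=a_{m,L}$ and $\varphi(\theta)=\sum p_me^{i(m-\mu)\theta}$. From \cite[Section 5.1 and Appendix A]{BN} we take the expansion $N-\mu=\sum_{\alpha\ge1}N_\alpha$, where $N_\alpha$ lies in the Wiener chaos of order $2\alpha$, together with the formulas
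\begin{equation}\label{eq:chaos}
N_1=\sum_m(m-\mu)p_m(|\zeta_m|^2-1),\qquad\sum_{\alpha>K}\E N_\alpha^2=\frac1{2\pi}\int_{-\pi}^\pi\frac{|\varphi|^{2K}|\varphi'|^2}{1-|\varphi|^2}\dd\theta\quad(K\ge0).
\end{equation}
For $L>0$ we have $\varphi(\theta)=e^{-i\mu\theta}\big(\frac{1-x}{1-xe^{i\theta}}\big)^L$. With $y=2\sqrt x\sin(\theta/2)/(1-x)$ this gives
\begin{equation}\label{eq:H}
|\varphi|^2=(1+y^2)^{-L},\qquad\frac{|\varphi'|^2}{1-|\varphi|^2}=\frac{\mu^2}x\cH_L(y),\qquad\cH_L(y)=\frac{y^2}{1+y^2}\cdot\frac1{(1+y^2)^L-1}.
\end{equation}

The count $N$ is the winding number of $f_L$ along $|z|=r$. We split the field on this circle into two independent parts, $U+W$. The part $W$ uses one band of frequencies and has rapidly decaying correlations, while $U$ carries the long-range dependence.

Given $U$, the count is nearly a sum of locally dependent variables, and it obeys a local limit theorem with an almost deterministic variance. Thus $N$ can be replaced by the rounding of $M=\E[N\mid U]$ plus an independent Gaussian. Unlike $N$, the variable $M$ is a smooth functional. We can therefore integrate by parts and replace all its chaoses beyond the second by another Gaussian. What remains is an explicit sum of independent variables.

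Our lower bounds use the following observation. For $\chi\in C_c^\infty(-1,1)$, integration by parts gives
\begin{equation}\label{eq:lower}
\Big|\int\chi(t)\big(\E e^{itY}-\E e^{itY'}\big)\dd t\Big|\le C_\chi\,\dK(Y,Y').
\end{equation}
So $\dK\gtrsim\e$ whenever the difference of the characteristic functions, divided by $\e$, converges uniformly on $[-1,1]$ to a continuous function that is not identically zero.

\section{A conditional local limit theorem}\label{sec:llt}
In this section and the next, $L\ge L_0>0$ and $\mu$ is large. Constants may depend on $L_0$ and on the order of a derivative or moment, but not on $L$ or $r$.

\subsection{Splitting the field}
The variance of the distribution $(p_m)$ is $T_0^2=Lx/(1-x)^2=\mu+\mu^2/L$. Let $T$ be the least even integer with $T\ge T_0$. We work on the circle $\R/T\Z$, where $|s|$ is the distance to $0$. Integrals without limits in the variables $s,s',h$ are over this circle. Put
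\[
\ell=\min(L,\tfrac34),\qquad\rho(s)=(1+|s|)^{-\ell},\qquad I_j=\int\rho(s)^j\dd s,\qquad J=\int_1^Tu^{1-3\ell}\dd u.
\]
The following estimates are proved in Appendix~\ref{app:coef}.

\begin{lem}\label{lem:coef}\leavevmode
\begin{enumerate}[(a)]
\item $|\varphi^{(j)}(\theta)|\lesssim T^j(1+T|\theta|)^{-\ell}$ for $|\theta|\le\pi$ and $j\ge0$, and $\sum p_me^{c|m-\mu|/T}\lesssim1$.
\item $p_m\gtrsim1/T$ for $\mu\le m\le\mu+T+1$.
\item $\sum|m-\mu|^2p_m^2\simeq TI_2$ and $\sum|m-\mu|^3p_m^3\simeq TJ$. If $L\le\frac34$, the terms with $m>\mu/2$ contribute $O(T)$ to each sum.
\end{enumerate}
\end{lem}

Let $m_0=\lceil\mu\rceil+T/2$ and $F(s)=\sum\sqrt{p_m}\,\zeta_me^{2\pi i(m-m_0)s/T}$. By the argument principle,
\[
N=m_0+\sum_{j\in\Z/T\Z}Y_j,\qquad Y_j=\frac1{2\pi}\int_j^{j+1}\im\frac{F'}F\dd s.
\]
Fix an even function $\chi\in C_c^\infty(-\frac12,\frac12)$ with $\chi\ge0$ and $\chi(0)>0$. By (b) we may take it so small that
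\[
b_m=T^{-1}\chi\big((m-m_0)/T\big)^2\le p_m/2.
\]
Put $u_m=p_m-b_m$. Enlarging the probability space, write $\sqrt{p_m}\zeta_m=\sqrt{u_m}\xi_m+\sqrt{b_m}\xi_m'$ with independent standard complex Gaussians $\xi_m,\xi'_m$. Correspondingly $F=U+W$. A discrete Fourier transform of the $\xi'_m$ gives
\[
W(s)=\sum_{j\in\Z/T\Z}\omega_jq(s-j),\qquad q(s)=\frac1T\sum_l\chi(l/T)e^{2\pi ils/T},
\]
where the $\omega_j$ are again independent standard complex Gaussians.

Write $\E W(s)\overline{W(0)}=Bk(s)$ with $k(0)=1$. The functions $q$ and $k$ are real and even, and $B\simeq q(0)\simeq1$. By Poisson summation, $q$, $k$ and their derivatives decay faster than any power of $|s|$, uniformly in $T$, and
\begin{equation}\label{eq:k}
1-k(s)^2\gtrsim\min(1,|s|^2).
\end{equation}
By (a), the covariance of $U$ and each of its derivatives is $O(\rho)$.

Call a smooth function on $\R^d$ \emph{tame} if each of its derivatives is bounded by a polynomial. For families of functions these bounds are required to be uniform.

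\begin{lem}\label{lem:mom}
Let $Z$ be a centred stationary $\R^d$-valued Gaussian process on $\R/T\Z$ with $|\E Z_a(s)Z_b(0)|\le\varrho(s)\lesssim1$. Let $\Psi$ be tame, with $\E\nabla^i\Psi(Z(0))=0$ for $0\le i<j$. Then for bounded $a$ and $2\le p<\infty$,
\[
\Big\|\int a(s)\Psi(Z(s))\dd s\Big\|_p^2\lesssim\iint|a(s)a(s')|\,\varrho(s-s')^j\dd s\dd s'.
\]
If $\Psi$ is even, this applies to $\Psi-\E\Psi(Z(0))$ with $j=2$.
\end{lem}
\begin{proof}
Call the integral $H$. Its Malliavin derivatives $D^iH$, $0\le i<j$, have mean zero. The Gaussian Poincar\'e inequality $\|H-\E H\|_p\le C_p\|DH\|_p$ holds for functionals with values in a Hilbert space \cite[Theorem 2.2]{Pi}. Applying it $j$ times gives $\|H\|_p\lesssim\|D^jH\|_p$. Now
\[
|D^jH|^2\lesssim\iint|a(s)a(s')|\,\varrho(s-s')^j\,|\nabla^j\Psi(Z(s))|\,|\nabla^j\Psi(Z(s'))|\dd s\dd s',
\]
and Minkowski's inequality finishes the proof.
\end{proof}

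\subsection{Conditional moments}
For $R\ge0$ let $Y_j^R=\E[Y_j\mid U,\ \omega_i:|i-j|\le R]$.

\begin{lem}\label{lem:local}
For all $p,\nu<\infty$ we have $\|Y_j\|_p\lesssim1$ and $\|Y_j-Y_j^R\|_p\lesssim(1+R)^{-\nu}$.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:coef}(a), $F$ is holomorphic in a strip $|\im s|<c$, with $\E|F|^2\lesssim1$ there. For real $s_0$, apply Jensen's formula to the holomorphic extension of $\re(F(s)/F(s_0))$ from the real line. The number of its zeroes within $c/4$ of $s_0$ is at most a constant times $\log(\max_{|s-s_0|\le c/2}|F(s)|/|F(s_0)|)$, which has bounded moments. Between consecutive real zeroes, $\arg F$ changes by at most $\pi$. This proves the first bound.

Let $F^*$ and $Y_j^*$ be obtained by resampling the $\omega_i$ with $|i-j|>R$. Then $\|Y_j-Y_j^R\|_p\le\|Y_j-Y_j^*\|_p$. Let $\delta=(1+R)^{-\nu'}$, and take all extrema over $[j,j+1]$. If $\min|F|\le\delta$ and $\max|F'|\le\delta^{-1/2}$, then $|F|\le2\delta$ at some point of a net of mesh $\delta^{3/2}$. Hence $\P[\min|F|\le\delta]\lesssim\delta^{1/2}$. The decay of $q$ gives $\P[\max|F-F^*|>\delta^2]\lesssim\delta$. Outside these two events, $|Y_j-Y_j^*|\lesssim\delta$. Now use H\"older's inequality and take $\nu'$ large.
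\end{proof}

Let $M$, $V$ and $\kappa$ be the mean, variance and third cumulant of $N$ given $U$, and let $v=\E V$. For a smooth closed curve $w$ and $\beta>0$ put
\[
\cW_\beta(w)=\frac1{2\pi}\int\frac{1-e^{-|w|^2/\beta}}{|w|^2}\im(\bar ww')\dd s.
\]

\begin{lem}\label{lem:cond}
We have $M=m_0+\cW_B(U)$. Moreover
\[
v\simeq T,\qquad\E|\kappa|\lesssim T,\qquad\sigma^2\simeq TI_2,\qquad\Var V\lesssim\sigma^2.
\]
\end{lem}
\begin{proof}
Let $\mathfrak g_\beta(z)=(\pi\beta)^{-1}e^{-|z|^2/\beta}$. The mean of $1/(a+z)$ under this density is $(1-e^{-|a|^2/\beta})/a$. Also $W'(s)$ is independent of $W(s)$, since $k'(0)=0$. Therefore $\cW_\beta(w)$ is the expected winding number of $w+\sqrt{\beta/B}\,W$, which gives the formula for $M$.

Among two or three sites of diameter $d>0$, one is at distance at least $d/2$ from the others. So the joint conditional cumulant of the corresponding variables $Y_j^{d/5}$ vanishes. By Lemma~\ref{lem:local}, that of the $Y_j$ is $O(d^{-\nu})$ in $L^1$. Summing gives $v\lesssim T$ and $\E|\kappa|\lesssim T$. By \eqref{eq:chaos}, the coefficient of $N-M$ against $|\xi'_m|^2-1$ is $(m-\mu)b_m$. Hence $v\ge\sum(m-\mu)^2b_m^2\gtrsim T$.

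The integrand in $\cW_B(U)$ is an even tame function of $(U,U')$, so $\Var M\lesssim TI_2$ by Lemma~\ref{lem:mom}. Thus $\sigma^2=v+\Var M\lesssim TI_2$. The reverse bound follows from $\sigma^2\ge\E N_1^2$ and Lemma~\ref{lem:coef}(c).

It remains to estimate $\Var V$. The functional $\cW_\beta(w)$ is the integral along $w$ of the form $\frac1{2\pi}(1-e^{-|z|^2/\beta})\,\mathrm d\arg z$, whose exterior derivative is $\mathfrak g_\beta$ times area. Its derivative in a direction $\dot w$ is therefore $\int\mathfrak g_\beta(w)\im(\overline{\dot w}w')\dd s$.

Realise the $\omega_j$ as the values at time $1$ of complex Brownian motions. Let $F_\tau=U+\sum\omega_j(\tau)q(\cdot-j)$ and $\beta=(1-\tau)B$. Given $U$, the process $\cW_\beta(F_\tau)$ is a martingale which starts at $M-m_0$ and tends in $L^2$ to $N-m_0$. Since $\sum_jq(s-j)q(s+h-j)=Bk(h)$, It\^o's isometry gives
\[
V=\frac B2\int_0^1\!\iint k(h)\,\E\Big[\mathfrak g_\beta(F_\tau(s))\,\mathfrak g_\beta(F_\tau(s+h))\,F_\tau'(s)\overline{F_\tau'(s+h)}\Bigm|U\Big]\dd s\dd h\dd\tau.
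\]

To evaluate the expectation, add independent complex Gaussians of variance $\beta$ to $F_\tau(s)$ and $F_\tau(s+h)$. The expectation is the density of the resulting pair at $(0,0)$, multiplied by the mean of $F_\tau'(s)\overline{F_\tau'(s+h)}$ given that the pair vanishes. Given $U$, the pair has variances $B$ and correlation $\varkappa=\tau k(h)$. Put
\[
e_1(s)=\frac{U(s)}{\sqrt B},\qquad e_2(s)=\frac{U(s+h)-\varkappa U(s)}{\sqrt{B(1-\varkappa^2)}}.
\]
The density is $e^{-|e_1|^2-|e_2|^2}/(\pi^2B^2(1-\varkappa^2))$. By Gaussian regression, the conditional means of the two derivatives are $U'(s)$ and $U'(s+h)$ plus linear combinations of $e_1,e_2$. The coefficients in these combinations, and the conditional covariance, are bounded by Cauchy--Schwarz. Thus
\[
V=\int_0^1\!\int\frac{k(h)}{1-\tau^2k(h)^2}\bigg(\int\Psi_{\tau,h}\big(e_1(s),e_2(s),U'(s),U'(s+h)\big)\dd s\bigg)\dd h\dd\tau
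\]
with an even tame family $\Psi_{\tau,h}$.

The process inside $\Psi_{\tau,h}$ has covariances $O(\rho(s)+\rho(s+h)+\rho(s-h))$. For $|h|\ge1$ this is immediate from \eqref{eq:k}. For $|h|\le1$, write the numerator of $e_2$ as $\int_s^{s+h}U'+(1-\varkappa)U(s)$, and note that $|h|+1-\varkappa\lesssim\sqrt{1-\varkappa^2}$. By Lemma~\ref{lem:mom}, the inner integral has variance $O(TI_2)$. Finally, \eqref{eq:k} and the decay of $k$ give $\int_0^1\!\int|k|/(1-\tau^2k^2)\dd h\dd\tau\lesssim1$. Minkowski's inequality completes the proof.
\end{proof}

\subsection{The local limit theorem}
Put $\phi(t)=\E\exp\big(it(M-\mu+\sqrt v\,G)/\sigma\big)$.

\begin{prop}\label{prop:llt}
We have $\dTV(N,\rnd{M+\sqrt v\,G})\lesssim\sigma/T$. Moreover $\E e^{it\hat N}=\phi(t)+O(1/\sigma)$ for $|t|\le1$.
\end{prop}
\begin{proof}
Take $R=T^{1/200}$ and let $\tilde N=m_0+\sum_jY_j^R\mathbf 1_{\{|Y_j^R|\le R\}}$. By Lemma~\ref{lem:local}, $\|N-\tilde N\|_3=O(T^{-\infty})$. Call $U$ \emph{good} if
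\begin{enumerate}[(I)]
\item $\E[|N-\tilde N|^3\mid U]\le T^{-100}$;
\item $|V-v|\le v/2$;
\item $\|U\|_{C^2}\le R$, and $|U(j)|\le2$ for at least half of the $j\in\Z/T\Z$.
\end{enumerate}
Condition (I) and the first half of (III) fail with probability $O(T^{-\infty})$. Condition (II) fails with probability $O(\sigma/T)$ by Lemma~\ref{lem:cond}. So does the second half of (III), because $T^{-1}\sum|U(j)|^2$ has mean at most $1$ and variance $O(I_2/T)$.

\emph{Small frequencies.} We use the following bound from \cite[Chapter 9]{FMN}. If $n$ random variables are bounded by $A$ and have a dependency graph of maximal degree $\mathcal D$, then the $j$-th cumulant of their sum has modulus at most $2^{j-1}j^{j-2}n(\mathcal D+1)^{j-1}A^j$. So the $j$-th conditional cumulant of $\tilde N$ is at most $j!\,T(CR^2)^j$ for $j\ge2$. Under (I), the first three conditional cumulants of $N$ and $\tilde N$ differ by $O(T^{-30})$. Hence, under (I) alone and for $|t|\le T^{-2/5}$,
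\begin{equation}\label{eq:edge}
\E[e^{itN}\mid U]=e^{itM-Vt^2/2}\Big(1+\tfrac16\kappa(it)^3+O\big(R^{12}(Tt^4+T^2t^6)\big)\Big)+O(T^{-10}).
\end{equation}
Replace $t$ by $t/\sigma$ and take expectations. Since $\E|V-v|\lesssim\sigma$ and $\E|\kappa|\lesssim T\lesssim\sigma^2$, this proves the second assertion.

\emph{Large frequencies.} Let $N^{*j}$ and $\tilde N^{*j}$ be obtained by resampling $\omega_j$ alone. The next claim is proved below.

\begin{clm}\label{clm:jump}
If $\|U\|_{C^2}\le R$ and $|U(j)|\le2$, then $\P[\,|N-N^{*j}|=1\mid U]\gtrsim R^{-28}$.
\end{clm}

Fix a good $U$ and $T^{-2/5}\le|t|\le\pi$. Choose a set $\mathcal J$ of at least $cT/R$ sites with $|U(j)|\le2$, at mutual distances greater than $4R$. Let $\Pi_j$ be the modulus of the average of $e^{it\tilde N}$ over $\omega_j$. It depends only on the $\omega_i$ with $0<|i-j|\le2R$, so the $\Pi_j$, $j\in\mathcal J$, are independent. Each summand of $\tilde N$ involves at most one $\omega_j$ with $j\in\mathcal J$. Averaging over these variables first, we get
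\[
|\E[e^{it\tilde N}\mid U]|\le\prod_{j\in\mathcal J}\E[\Pi_j\mid U].
\]
By (I) and the claim,
\[
\E[\Pi_j^2\mid U]=\E[\cos t(\tilde N-\tilde N^{*j})\mid U]\le1-ct^2R^{-28}.
\]
Therefore $|\E[e^{itN}\mid U]|\le\exp(-cT^{1/5}R^{-29})+O(T^{-30})=O(T^{-10})$.

\emph{Inversion.} For good $U$ and $n\in\Z$, put $y=(n-M)/\sqrt V$. Fourier inversion gives
\[
\P[N=n\mid U]=\frac{e^{-y^2/2}}{\sqrt{2\pi V}}\Big(1+\frac{\kappa\,(y^3-3y)}{6V^{3/2}}\Big)+O(R^{12}T^{-3/2}).
\]
We sum over the $O(R\sqrt T)$ integers with $|y|\le R$, which carry all but $O(T^{-\infty})$ of the mass of $\rnd{M+\sqrt V\,G}$. This shows that, given $U$, the total variation distance between $N$ and $\rnd{M+\sqrt V\,G}$ is $O(T^{-1/2}+|\kappa|T^{-3/2})$. Changing $V$ to $v$ costs $O(|V-v|/T)$. Averaging over $U$ and using Lemma~\ref{lem:cond} proves the first assertion.
\end{proof}

\begin{proof}[Proof of Claim~\ref{clm:jump}]
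Take $j=0$ and condition on $U$. Write $F=H+zq$ with $z=F(0)/q(0)$, so that $H(0)=0$. Neither $H$ nor $z_0=z-\omega_0$ depends on $\omega_0$. The Gaussian $H(s)$ has variance at least $B(1-k(s)^2)$, and $H'(0)=F'(0)$ has variance at least $c$.

For a large constant $C_0$, the following hold together with probability at least $\frac12$:
\[
|z_0|\le C_0,\qquad|H'(0)|\ge1/C_0,\qquad\|H\|_{C^2}\le C_0R,\qquad|H(s)|\ge R^{-6}|q(s)|\ \text{ for }|s|\ge R^{-2}.
\]
Only the last condition needs an argument. On $[i,i+1]$ we have $R^{-6}|q|\le\delta_i=CR^{-6}(1+|i|)^{-2}$. If the third condition holds and the last one fails on this interval, then $|H|\lesssim\delta_i$ at a point of a net of mesh $\delta_i/R$ in $\{|s|\ge R^{-2}\}$. By \eqref{eq:k} this has probability $O((R/\delta_i)\,\delta_i^2R^4)$. The sum over $i$ is $O(1/R)$.

Assume the four conditions. Let $\zeta=zq(0)/H'(0)$, and suppose that $z$ lies in one of the two sectors
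\[
0<|z|\le R^{-7},\qquad\pm\im\zeta\ge|\zeta|/2.
\]
On the arc $|s|\ge R^{-2}$ we have $F=H\,(1+O(1/R))$. On the arc $|s|\le R^{-2}$, Taylor's formula and $|\zeta+s|\gtrsim|\zeta|+|s|$ give
\[
F(s)=H'(0)(\zeta+s)(1+O(1/R)).
\]
The increment of $\arg(\zeta+s)$ over the second arc is $\mp\pi+O(1/R)$. So the winding numbers of $F$ for points $z$ in opposite sectors differ by $1+O(1/R)$, and hence by exactly $1$. As $|z_0|\le C_0$, each sector contains $z=z_0+\omega_0$ with probability at least $cR^{-14}$.
\end{proof}

\section{Removing the higher chaoses}\label{sec:chaos}
Let $Z=(U,U')$, viewed as a process in $\R^4$. By Lemma~\ref{lem:cond}, $M-\mu=\int\Theta(Z(s))\dd s$, where $\Theta$ is even and tame with mean zero. Let $\Theta_2$ be the centred quadratic polynomial with Hessian $\E\nabla^2\Theta(Z(0))$, and let $\Theta_4=\Theta-\Theta_2$. Then $\E\nabla^j\Theta_4(Z(0))=0$ for $j\le3$. We obtain
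\[
M-\mu=S+Q,\qquad S=\int\Theta_2(Z(s))\dd s,\qquad Q=\int\Theta_4(Z(s))\dd s.
\]
Here $S$ is the second chaos of $M$, so by \eqref{eq:chaos}
\[
S=\E[N_1\mid U]=\sum_m\lambda_m(|\xi_m|^2-1),\qquad\lambda_m=(m-\mu)u_m.
\]
Put $\sigma_Q=\|Q\|_2$. We compare $M-\mu+\sqrt v\,G$ with $S^*=S+(\sigma_Q^2+v)^{1/2}G$. Both have variance $\sigma^2$, and
\begin{equation}\label{eq:star}
\E e^{itS^*/\sigma}=e^{-t^2/2}\prod_mE(it\lambda_m/\sigma),\qquad E(z)=\frac{e^{-z-z^2/2}}{1-z}.
\end{equation}

Let $D_sH$ denote the vector with entries $\langle DH,DZ_a(s)\rangle$, $1\le a\le4$, and let $D_s^j$ be the $j$-th iterate of this operator. Then $D_s^jQ$ is a finite combination of integrals over $s'$ of $j$-th derivatives of $\Theta_4$ at $Z(s')$, against deterministic weights of size $O(\rho(s'-s)^j)$. The same holds for $S$ with $\Theta_2$. Lemma~\ref{lem:mom} gives
\begin{equation}\label{eq:D}
\begin{gathered}
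\|D_sS\|_p^2\lesssim J,\qquad|D_s^2S|\lesssim I_2,\qquad D_s^3S=0,\qquad\|Q\|_p^2\lesssim TI_4,\\
\|D_sQ\|_p^2\lesssim\min(J,I_2I_3),\qquad\|D_s^2Q\|_p^2\lesssim I_2I_4,\qquad\|D_s^3Q\|_p^2\lesssim I_3I_4.
\end{gathered}
\end{equation}
Indeed, the bound for $\|D_s^jQ\|_p^2$ is $\iint\rho(h)^j\rho(h')^j\rho(h-h')^{4-j}\dd h\dd h'$, which we estimate by Young's and H\"older's inequalities. We also used $\iint\rho(h)\rho(h')\rho(h-h')\dd h\dd h'\lesssim J$. To see this, note that the two largest of the three distances are comparable, and that $\int_0^u\rho\lesssim u^{1-\ell}$.

For a tame functional $H$ of $U$ (all those used below have derivatives in every $L^p$), consider
\[
\tau\mapsto\E\big[\Theta_4\big(\tau Z(s)+\sqrt{1-\tau^2}\,Z'\big)H\big],
\]
where $Z'$ is an independent copy of $Z(s)$. By Gaussian integration by parts, its $j$-th derivative is $\E[\nabla^j\Theta_4(\cdots)\cdot D_s^jH]$, which vanishes at $\tau=0$ for $j\le3$. Taylor's formula therefore gives
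\begin{equation}\label{eq:ibp}
\E[QH]=\int\E[\Psi(Z(s))\cdot D_s^4H]\dd s,\qquad\Psi(z)=\int_0^1\frac{(1-\tau)^3}6\,\E\nabla^4\Theta_4\big(\tau z+\sqrt{1-\tau^2}\,Z'\big)\dd\tau.
\end{equation}
The symmetric tensor $\Psi$ is even and tame.

For $g$ smooth with bounded derivatives and $P=P_\vartheta=S+\vartheta Q$, $0\le\vartheta\le1$, define
\[
\cM_g(P)=\int\E\Big[\Psi(Z(s))\cdot\Big(g^{(5)}(P)(D_sP)^4+6g^{(4)}(P)(D_sP)^2D_s^2P+3g'''(P)(D_s^2P)^2\Big)\Big]\dd s,
\]
the products being tensor products. By \eqref{eq:ibp} and \eqref{eq:D}, with supremum norms on the right,
\begin{equation}\label{eq:M}
\cM_g(S)=\E[Qg'(S)],\qquad|\cM_g(P)|\lesssim T\big(\|g^{(5)}\|J^2+\|g^{(4)}\|JI_2+\|g'''\|I_2^2\big).
\end{equation}

\begin{prop}\label{prop:interp}
Let $g_\vartheta=\E g(\,\cdot+\sqrt{1-\vartheta^2}\,\sigma_QG)$. Then
\[
\E g(S+Q)-\E g(S+\sigma_QG)=\int_0^1\cM_{g_\vartheta}(P_\vartheta)\dd\vartheta+O\Big(\|g'''\|\,T\sqrt{JI_3I_4}+\|g''\|\,\sigma I_4\Big).
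\]
\end{prop}
\begin{proof}
The left side is the integral over $\vartheta$ of
\[
\frac{\mathrm d}{\mathrm d\vartheta}\E g_\vartheta(P_\vartheta)=\E[Qg_\vartheta'(P_\vartheta)]-\vartheta\sigma_Q^2\,\E g_\vartheta''(P_\vartheta).
\]
Apply \eqref{eq:ibp} with $H=g_\vartheta'(P_\vartheta)$. The chain rule produces $\cM_{g_\vartheta}(P_\vartheta)$ and two more terms. One contains $4\vartheta g_\vartheta'''(P_\vartheta)D_sP_\vartheta\,D_s^3Q$, and by \eqref{eq:D} it is bounded by the first error term. The other is
\[
\vartheta\,\E[\Xi\,g_\vartheta''(P_\vartheta)],\qquad\Xi=\int\Psi(Z(s))\cdot D_s^4Q\dd s.
\]
Taking $H=Q$ in \eqref{eq:ibp} shows that $\E\Xi=\sigma_Q^2$. Moreover, $\Xi$ is an integral over $h$, with weights $O(\rho(h)^4)$, of integrals over $s$ of even tame functions of $(Z(s),Z(s+h))$. Lemma~\ref{lem:mom} and Minkowski's inequality give $\|\Xi-\sigma_Q^2\|_2\lesssim I_4\sqrt{TI_2}\simeq\sigma I_4$.
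\end{proof}

\section{The rate in the CLT for \texorpdfstring{$L\ge\frac12$}{L>=1/2}}\label{sec:clt}
\begin{proof}[Proof of Theorem~\ref{thm:clt}]
It suffices to prove the bounds along an arbitrary sequence of parameters with $L\ge\frac12$ and $\mu\to\infty$. By Lemma~\ref{lem:coef}(c),
\[
\Lambda=\Lambda_L(r)\simeq T^{-1/2}JI_2^{-3/2}.
\]
For fixed $L$ we have $T\simeq1/(1-r)$, and the table in the theorem follows. Since $J\lesssim T^{1-\ell}I_2$ and $I_2\gtrsim T^{1-2\ell}\log T$, we also have $\Lambda\lesssim(\log T)^{-1/2}\to0$.

Note that $I_3,I_4\lesssim1$ and $1\lesssim J\lesssim\sqrt T$. Furthermore $I_2\lesssim\log(2+J)$. Indeed, $I_2\lesssim1$ if $L\ge\frac35$, and otherwise $I_2\lesssim\log T$ and $J\gtrsim T^{1/5}$.

Let $|g_0|\le1$ and $g=\E g_0(\,\cdot+\sqrt v\,G)$, so that $\|g^{(j)}\|\lesssim T^{-j/2}$. Proposition~\ref{prop:interp} and \eqref{eq:M} give
\[
\dTV(M-\mu+\sqrt v\,G,\,S^*)\lesssim T^{-3/2}J^2+T^{-1}JI_2+T^{-1/2}(I_2^2+\sqrt J)+\sigma/T.
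\]
Together with Proposition~\ref{prop:llt}, this yields
\begin{equation}\label{eq:star2}
\dTV(N,\rnd{\mu+S^*})+\frac1\sigma\lesssim T^{-1/2}(\sqrt J+I_2^2)\lesssim\Lambda\,\frac{\log^{7/2}(2+J)}{\sqrt J}.
\end{equation}

The optimal fourth moment theorem \cite[Theorem 1.2]{NP} states that, if a sequence of variance one in a fixed Wiener chaos has fourth cumulant $\kappa_4\to0$, then its total variation distance to $G$ is $O(|\kappa_3|+\kappa_4)$. The cumulants of $S/\|S\|_2$ are $\kappa_3=2\sum\lambda_m^3/\|S\|_2^3$ and $\kappa_4=6\sum\lambda_m^4/\|S\|_2^4$. Both are $O(\Lambda)$, since $u_m\simeq p_m$. Adding an independent Gaussian, we get $\dTV(S^*,\sigma G)\lesssim\Lambda$. With \eqref{eq:star2}, this proves both upper bounds.

For the lower bound we may pass to a subsequence. Suppose first that $J$ stays bounded. Then $\Lambda\simeq1/\sigma$, and $\dK(\hat N,G)\gtrsim1/\sigma$ because $\hat N$ takes values in a lattice of mesh $1/\sigma$.

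Suppose instead that $J\to\infty$. Then eventually $L<\frac34$, and Lemma~\ref{lem:coef}(c) shows that $-\sum\lambda_m^3\simeq TJ\simeq\sigma^3\Lambda$. The right side of \eqref{eq:star2} is $o(\Lambda)$, and $\max|\lambda_m|/\sigma\to0$. Hence \eqref{eq:star} gives, uniformly for $|t|\le1$,
\[
\E e^{it\hat N}=e^{-t^2/2}\Big(1+\frac{(it)^3}{3\sigma^3}\sum_m\lambda_m^3\Big)+o(\Lambda).
\]
Now apply \eqref{eq:lower}.
\end{proof}

\section{The rate in the non-CLT for \texorpdfstring{$0\le L<\frac12$}{0<=L<1/2}}\label{sec:nonclt}
Here $L$ is fixed, constants may depend on it, and $\e_L=\e_L(r)$. For real $t$ put $z=-ic_Lt$ and
\[
\psi(t)=\E e^{-itc_LX_L}=e^{-t^2/2}\prod_mE(za_m),\qquad\cA(z)=\sum_m\frac{za_m^2}{1-za_m}.
\]
The modulus $|\psi(t)|=\prod(1+c_L^2t^2a_m^2)^{-1/2}$ decays faster than any power of $t$, and $\psi'=-ic_L\cA\psi$. The function $\cA$ and its derivatives grow at most polynomially on the imaginary axis. So $\psi$, multiplied by any polynomial in $z$ and $\cA$, is a Schwartz function of $t$.

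\subsection{A first order expansion}
Until Section~\ref{sec:zero} we assume $L>0$. Then
\[
\mu\simeq T\simeq\frac1{1-r},\qquad p_0\simeq T^{-L},\qquad\sigma\simeq T^{1-L},\qquad I_2\simeq T^{1-2L},\qquad J\simeq T^{2-3L}.
\]
Put $\sigma_0=\mu p_0/c_L$ and $\delta=\sigma^2/\sigma_0^2-1$. The next lemma is proved in Appendix~\ref{app:var}.

\begin{lem}\label{lem:delta}
If $0<L\le\frac14$ then $\delta=O(T^{-2L}\log T)$. If $\frac14<L<\frac12$ then
\[
\delta=\frac{c_L^2}{4\sqrt\pi}\,\mathfrak s(L)(1-x)^{1-2L}+O(T^{-2L}).
\]
The function $\mathfrak s$ is continuous and strictly decreasing, and $\mathfrak s(\frac13)>0>\mathfrak s(\frac25)$.
\end{lem}

In particular $p_0+|\delta|\simeq\e_L$.

\begin{lem}\label{lem:tilt}
Let $y$ be purely imaginary, and put $w_m=y\lambda_m/(1-y\lambda_m)$. Then
\[
\E[Qe^{yS}]=-\E[e^{yS}]\,\frac{\sum\lambda_mw_m\cdot\sum u_mw_m}{1+\sum u_mw_m}.
\]
\end{lem}
\begin{proof}
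First let $y$ be real and small. Weighting the probability measure by $e^{yS}$ changes the variance of $\xi_m$ to $1+w_m$. The mean of $S$ becomes $\sum\lambda_mw_m$, and the coefficients of $F$ are independent with variances $p_m+u_mw_m$. By the Edelman--Kostlan formula, the mean of $N-\mu$, and hence of $M-\mu$, becomes $\sum\lambda_mw_m/(1+\sum u_mw_m)$. Subtracting gives the identity.

After clearing the denominator, both sides are holomorphic in a strip around the imaginary axis, so the identity extends to that axis. There the denominator $\sum(b_m+u_m/(1-y\lambda_m))$ has positive real part.
\end{proof}

\begin{prop}\label{prop:expand}
There are $c,C>0$ such that, for $|t|\le T^c$,
\[
\phi(t)=\psi(t)\Big(1-p_0\,z\cA(z)^2-\frac\delta2\,z\big(\cA(z)-z/c_L^2\big)\Big)+O\big((1+|t|)^CT^{-c}\e_L\big).
\]
\end{prop}
\begin{proof}
Call a term \emph{negligible} if it has the size of the stated error. Apply Proposition~\ref{prop:interp} to $g(u)=e^{itu/\sigma}$. The second error term there is $O(t^2I_4T^{L-1})$, which is negligible because $I_4\lesssim T^{-c}I_2$. The first is
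\[
O\big(|t|^3T^{3L/2-1}\sqrt{I_3I_4}\big).
\]
For $L\le\frac13$ this is $O(|t|^3(T^{-2L}+T^{-1/2})\log T)$, which is negligible. For $L>\frac13$ it is $O(|t|^3T^{3L/2-1})$. The exponent $\frac32L-1$ is less than $2L-1$, and it is less than $-L$ when $L<\frac25$. Since $L_*<\frac25$, this term is negligible in all cases.

By \eqref{eq:M}, each of the three terms of $\cM_g(P_\vartheta)$ is $O((1+|t|)^5T^{-L})$. By \eqref{eq:D}, the quantities
\[
\|Q\|_p/\sigma,\qquad\|D_sQ\|_p/\sqrt J,\qquad\|D_s^2Q\|_p/I_2
\]
are all $O(T^{-c})$. So replacing $P_\vartheta$ by $S$ in these terms causes a negligible error. The same is true of the Gaussian factors that come from $g_\vartheta$ and from $\sqrt v\,G$, as they are $1+O(t^2T^{-c})$. Hence, with $y=it/\sigma$,
\begin{equation}\label{eq:phi}
\phi(t)=\E e^{yS^*}+y\,\E[Qe^{yS}]+\text{negligible}.
\end{equation}

Let $\delta_m=\min(1,m/T)$. Since $u_m=p_m$ for $m<\mu$ and $u_m\simeq p_m$ always,
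\begin{equation}\label{eq:lambda}
u_m=p_0a_m(1+O(\delta_m)),\qquad y\lambda_m=za_m(1+\delta)^{-1/2}(1+O(\delta_m)).
\end{equation}
From $a_m\simeq(m+1)^{L-1}$ we get $\sum a_m^2\delta_m\lesssim T^{-c}$ and $\sum a_m^3\delta_m\lesssim T^{3L-2}+T^{-1}\log T\lesssim T^{-L-c}$.

We have $(\log E)'(u)=u^2/(1-u)$. On the imaginary axis this is $O(|u|^2)$ and its derivative is $O(|u|)$. Therefore
\[
\sum_m\big(\log E(y\lambda_m)-\log E(za_m)\big)=-\frac\delta2\sum_m\frac{z^3a_m^3}{1-za_m}+O\big(|t|^3(\delta^2+T^{-L-c})\big).
\]
The sum on the right equals $z(\cA(z)-z/c_L^2)$. By \eqref{eq:star}, this evaluates the first term of \eqref{eq:phi}.

For the second term we use Lemma~\ref{lem:tilt}. By \eqref{eq:lambda}, up to errors $O((1+|t|)^CT^{-c})$,
\[
y\sum\lambda_mw_m=z\cA(z),\qquad p_0^{-1}\sum u_mw_m=\cA(z),\qquad\E e^{yS}=\psi(t).
\]
Thus $y\,\E[Qe^{yS}]=-p_0\,z\cA(z)^2\psi(t)+\text{negligible}$.
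\end{proof}

\subsection{Large frequencies}
\begin{lem}\label{lem:decay}
For fixed $0<\gamma<L$ we have $\int_{|t|\ge T^\gamma}|\phi(t)|\dd t=O(T^{-\infty})$.
\end{lem}
\begin{proof}
Since $|\phi(t)|=|\E e^{itM/\sigma}|\,e^{-vt^2/2\sigma^2}$, it is enough to show that $\E e^{itM/\sigma}=O(T^{-\infty})$ uniformly for $|t|\ge T^\gamma$.

Fix $d$. For $0\le j<d$ let $\partial_j$ be the derivative in $\re\xi_j$, and put $M_j=\partial_jM/\sigma$. We have $\partial_jZ=O(T^{-L/2})$. Hence every derivative of $M_j$ of positive order in these $d$ variables is $O(T^{1-L}/\sigma)=O(1)$ in every $L^p$. Also $\partial_jS=2\lambda_j\re\xi_j$ with $|\lambda_j|\simeq\sigma$, while Lemma~\ref{lem:mom} (with exponent $2$) gives $\|\partial_jQ\|_p\lesssim T^{-L/2}\sigma$. With $\beta=T^{-\gamma/4}$, it follows that
\[
\P[\,|M_j|\le2\beta\text{ for all }j<d\,]\lesssim\beta^d.
\]

Let $\chi_0$ be smooth, with values in $[0,1]$, equal to $0$ on $[-1,1]$ and to $1$ off $[-2,2]$. Put $\pi_j=\chi_0(M_j/\beta)$ and insert
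\[
1=\prod_j(1-\pi_j)+\sum_j\pi_j\prod_{l<j}(1-\pi_l)
\]
into the expectation. The first term contributes $O(\beta^d)$. In the $j$-th summand $|M_j|\ge\beta$, and we integrate by parts $n$ times in $\re\xi_j$, using $e^{itM/\sigma}=(itM_j)^{-1}\partial_je^{itM/\sigma}$. The result is $O((|t|\beta^2)^{-n})=O(T^{-n\gamma/2})$. Both $d$ and $n$ are arbitrary.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:nonclt} for \texorpdfstring{$L>0$}{L>0}}
Use Proposition~\ref{prop:expand} for $|t|\le T^\gamma$, with $\gamma$ small, and Lemma~\ref{lem:decay} for the other $t$. By Fourier inversion, the density of $(M-\mu+\sqrt v\,G)/\sigma$ equals
\[
\mathsf f+p_0\mathsf f_1+\delta\,\mathsf f_2+O(T^{-c}\e_L)
\]
uniformly on $\R$. Here $\mathsf f$ is the density of $-c_LX_L$, and $\mathsf f,\mathsf f_1,\mathsf f_2$ are fixed Schwartz functions. Integrate over $[-T^c,T^c]$, outside which $\mathsf f$ has mass $O(T^{-\infty})$. This shows that the total variation distance between the two laws is $O(\e_L)$. Since $1/\sigma\lesssim\sigma/T\simeq T^{-L}\lesssim\e_L$, Proposition~\ref{prop:llt} gives both upper bounds.

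For the lower bound, note that $1/\sigma=o(\e_L)$. By Propositions~\ref{prop:llt} and~\ref{prop:expand} and Lemma~\ref{lem:delta},
\[
\frac{\E e^{it\hat N}-\psi(t)}{\e_L}\to-z\psi(t)\Big(\alpha_1\cA(z)^2+\alpha_2\big(\cA(z)-z/c_L^2\big)\Big)
\]
uniformly for $|t|\le1$, where $(\alpha_1,\alpha_2)\ne(0,0)$. The meromorphic function $\cA$ has a simple pole at $z=1$, so the limit does not vanish identically. We conclude by \eqref{eq:lower}.\qed

\subsection{Proof of Theorem~\ref{thm:nonclt} for \texorpdfstring{$L=0$}{L=0}}\label{sec:zero}
Let $\Delta=\log\frac1{1-x}$, so that $p_m=x^m/(m\Delta)$ for $m\ge1$ and $\mu=x/((1-x)\Delta)$. We first estimate the integrand in \eqref{eq:chaos}. By Cauchy--Schwarz,
\[
\frac{|\varphi'|^2}{1-|\varphi|^2}\le\sum(m-\mu)^2p_m\lesssim(1-x)^{-2}.
\]
So the range $|\theta|\le(1-x)^{1/3}$ contributes $O((1-x)^{-5/3})$. For the other $\theta$ we have $|\varphi|\le\frac12$ and $|\varphi|+|\varphi'|/\mu\lesssim\Delta^{-1}\log(4/|\theta|)$. Hence
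\[
\sum_{\alpha>K}\E N_\alpha^2\lesssim\mu^2\Delta^{-2K-2},\qquad K=1,2.
\]
Next, $-\Delta(m-\mu)p_m/\mu=(1-m/\mu)x^m/m$, and this sequence is within $O(\Delta\sqrt{1-x})$ of $(a_m)$ in $\ell^2$. It follows that $\sigma=\frac{\mu}{c_0\Delta}(1+O(\Delta^{-2}))$ and
\[
\hat N=-c_0X_0+N_2/\sigma+\mathcal E,\qquad\|N_2/\sigma\|_2\lesssim\Delta^{-1},\qquad\|\mathcal E\|_2\lesssim\Delta^{-2}.
\]

As a function of $\zeta_1$, the variable $N_2$ is a polynomial of degree at most $4$. Therefore $|N_2/\sigma|+1/\Delta\le H(1+|\zeta_1|^2)^2$, where $H$ is independent of $\zeta_1$ and $\E H\lesssim1/\Delta$. Also $X_0-|\zeta_1|^2$ is independent of $\zeta_1$. Condition on the other coefficients, and split according to the integer part $j$ of the exponential variable $|\zeta_1|^2$. For every $u\in\R$ we get
\[
\P\big[\,|c_0X_0+u|\le H(1+|\zeta_1|^2)^2\big]\lesssim\E H\sum_{j\ge0}e^{-j}(2+j)^2\lesssim1/\Delta.
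\]
Since $\P[|\mathcal E|>1/\Delta]\lesssim\Delta^{-2}$, this proves $\dK(\hat N,-c_0X_0)\lesssim1/\Delta$.

Lemma~\ref{lem:tilt} holds, with the same proof, for $b_m=0$, $S=N_1$ and $Q=N-\mu-N_1$. Let $y=it/\sigma$ with $|t|\le1$. By dominated convergence, $y\sum\lambda_mw_m\to z\cA(z)$ and $\Delta\sum p_mw_m\to\cA(z)$, uniformly in $t$. Thus
\[
\E e^{it\hat N}=\E e^{yS}+y\,\E[Qe^{yS}]+O(\Delta^{-2})=\psi(t)\big(1-\Delta^{-1}z\cA(z)^2\big)+o(1/\Delta),
\]
and \eqref{eq:lower} gives the lower bound.\qed

\section{Limit laws when \texorpdfstring{$L$}{L} varies}\label{sec:all}
\begin{proof}[Proof of Theorem~\ref{thm:all}]
(i) Note that $\eta=p_0$. Let $w(\theta)=\sum_{m\ge1}\sqrt{p_m}\zeta_me^{im\theta}$, which has variance $1-\eta$. Then
\[
N=\frac1{2\pi}\int_{-\pi}^\pi\im\frac{w'}{\sqrt\eta\,\zeta_0+w}\dd\theta,\qquad\E[w'(\theta)\mid w(\theta)]=\frac{i\mu}{1-\eta}\,w(\theta).
\]
As in Lemma~\ref{lem:cond}, $\E[w/(a+w)]=e^{-|a|^2/(1-\eta)}$ for fixed $a$. Consequently
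\[
\E[N\mid\zeta_0]-\mu=\frac{\mu\eta}{\sqrt{1-\eta^2}}\,\Phi_\eta(|\zeta_0|).
\]
A direct integration gives $\|\Phi_\eta(|\zeta_0|)\|_2=1$, so $\sigma^2\ge\mu^2/(\eta^{-2}-1)$. By Pythagoras' theorem, it suffices to prove that $\limsup(\eta^{-2}-1)\sigma^2/\mu^2\le1$.

Put $\Delta=\log\frac1{1-x}$ and $d=-\log|1-xe^{i\theta}|$. In the notation of \eqref{eq:H}, $1+y^2=e^{2(\Delta-d)}$, and so
\[
(\eta^{-2}-1)\cH_L(y)=e^{2Ld}\big(1-e^{-2(\Delta-d)}\big)\frac{1-e^{-2L\Delta}}{1-e^{-2L(\Delta-d)}}.
\]
The function $1-e^{-u}$ is increasing and concave, so the last fraction is at most $1+d_+/(\Delta-d)$, where $d_+=\max(d,0)$. Therefore
\[
(\eta^{-2}-1)\cH_L(y)\le e^{2Ld}\Big(1+d_+\min\Big(2,\frac1{\Delta-d}\Big)\Big).
\]
The right side tends to $1$ for $\theta\ne0$. Since $d\le\log(C/|\theta|)$, it has an integrable majorant once $L\le\frac14$. The required bound follows from \eqref{eq:chaos} with $K=0$.

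(ii) We have $\cH_L(y)\lesssim|\varphi|^2$, and $|\varphi|^2=p_0^2|1-xe^{i\theta}|^{-2L}$. So \eqref{eq:chaos} gives
\[
(\mu p_0)^{-2}\sum_{\alpha>1}\E N_\alpha^2\lesssim\int_{-\pi}^\pi|1-xe^{i\theta}|^{-2L}|\varphi(\theta)|^2\dd\theta\to0,
\]
by dominated convergence. Similarly, $-(m-\mu)p_m/(\mu p_0)=a_{m,L}(1-m/\mu)x^m\to a_{m,L'}$ in $\ell^2$. Hence $(N-\mu)/(\mu p_0)\to-X_{L'}$ in $L^2$.

(iii) Suppose that $\mu\to\infty$ and $\liminf L\ge\frac12$. Along the terms with $L\ge\frac12$, Theorem~\ref{thm:clt} applies. Along the others $L\to\frac12$ and $r\to1$, which is the case treated in \cite[Theorem 1(ii)]{BN}.

Conversely, $\hat N$ takes values in a lattice of mesh $1/\sigma$ and is at least $-\mu/\sigma$. A normal limit thus forces $\sigma\to\infty$ and $\mu/\sigma\to\infty$, so $\mu\to\infty$. If $\liminf L<\frac12$, then (i) or (ii) applies along a subsequence, with limit $\Phi_{\eta'}(|\zeta_0|)$ for some $\eta'\in[0,1]$, or $-c_{L'}X_{L'}$. The former is bounded above and the latter has non-zero third moment, so neither is a standard normal.
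\end{proof}

\appendix
\section{Estimates for the coefficients}\label{app:coef}
\begin{proof}[Proof of Lemma~\ref{lem:coef}]
(a) We have $|\varphi(\theta)|^2=(1+4T_0^2\sin^2(\theta/2)/L)^{-L}$. Since $(1+a/L)^L$ increases with $L$, this gives the case $j=0$.

For real $u$, the modulus $|\varphi(\theta+iu)|$ is $\varphi(iu)$ times the value of $|\varphi(\theta)|$ with $x$ replaced by $xe^{-u}$. Because $1/(1-x)\le1+T_0/\sqrt L\lesssim T$, this replacement changes $T_0$ by a bounded factor when $|u|\le c/T$. The function $\log\varphi(iu)$ vanishes to second order at $0$, and its second derivative is the modified $T_0^2$. Hence $\varphi(iu)\lesssim1$ for $|u|\le c/T$, which is the exponential moment bound. The estimate for $j=0$ thus holds in a strip of width $c/T$, and Cauchy's inequalities give the general case.

(b) We have $\mu\gtrsim T$ and $1-x=\mu/T_0^2$. So, for $m\ge\mu/2$ with $|m-\mu|\le CT$,
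\[
\frac{p_{m+1}}{p_m}-1=\frac{(1-x)(\mu-m)-1}{m+1}=O(1/T).
\]
All the $p_m$ in this range are therefore comparable. By the Paley--Zygmund and Chebyshev inequalities, their sum is bounded below when $C$ is large.

(c) Let $j\in\{2,3\}$. If $L\le\frac34$, then $\mu\simeq T\simeq1/(1-x)$, and $p_m\simeq T^{-L}(m+1)^{L-1}x^m$ by Stirling's formula. The terms with $m>\mu/2$ contribute $O(T)$. The others contribute an amount comparable to
\[
T^{j(1-L)}\int_1^Tm^{j(L-1)}\dd m=T\int_1^Tu^{j(1-L)-2}\dd u,
\]
as required. If $L\ge\frac34$, then $I_2\simeq J\simeq1$. Both sums are at least $cT$ by (b). They are $O(T)$ by (a) and the Hausdorff--Young inequality applied to $\varphi'$.
\end{proof}

\section{The second term of the variance}\label{app:var}
\begin{proof}[Proof of Lemma~\ref{lem:delta}]
By Parseval's identity, $c_L^{-2}=\frac1{2\pi}\int_{-\pi}^\pi|1-e^{i\theta}|^{-2L}\dd\theta$. Combining this with \eqref{eq:chaos} and \eqref{eq:H},
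\begin{equation}\label{eq:diff}
\frac{x\sigma^2}{\mu^2}-\frac{\sigma_0^2}{x^L\mu^2}=\frac1{2\pi}\int_{-\pi}^\pi\big(\cH_L(y)-|y|^{-2L}\big)\dd\theta.
\end{equation}
The integrand is $O(\min(|y|^{-2L},|y|^{-4L}))$, and $|y|\simeq T|\theta|$. For $L\le\frac14$ the right side is therefore $O(T^{-4L}\log T)$. For $L>\frac14$, inserting the factor $\cos(\theta/2)$ changes it by $O(T^{-4L})$. Taking $y$ as the variable, we find that it equals
\[
\frac{1-x}\pi\int_0^\infty\big(\cH_L(y)-y^{-2L}\big)\dd y+O(T^{-4L}).
\]

Now $\cH_L(y)=\sum_{\alpha\ge1}y^2(1+y^2)^{-\alpha L-1}$, and
\begin{equation}\label{eq:beta}
\int_0^\infty y^2(1+y^2)^{-a-1}\dd y=\frac{\sqrt\pi}4\,\frac{\Gamma(a-\frac12)}{\Gamma(a+1)},\qquad a>\tfrac12.
\end{equation}
For $0<a<\frac12$ the same formula holds with $y^{-2a}$ subtracted from the integrand. This follows by splitting the integral at $y=1$ and continuing analytically in $a$. Hence $\int_0^\infty(\cH_L-y^{-2L})\dd y=\frac{\sqrt\pi}4\mathfrak s(L)$. Dividing \eqref{eq:diff} by $\sigma_0^2/\mu^2=(1-x)^{2L}/c_L^2$ gives the estimates for $\delta$.

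The series \eqref{eq:series} converges locally uniformly, and by \eqref{eq:beta} its terms with $\alpha\ge2$ are positive and decreasing. The first term is
\[
-\frac{\Gamma(L+\frac12)}{(\frac12-L)\Gamma(L+1)}.
\]
It is decreasing too, since the logarithmic derivative of its modulus is at least $(\frac12-L)^{-1}-(L+\frac12)^{-1}>0$.

At $L=\frac13$ the first three terms exceed $-7.6$, $6.1$ and $1.7$ respectively, so $\mathfrak s(\frac13)>0$. At $L=\frac25$ the first term is less than $-12$. By log-convexity, $\Gamma(a-\frac12)/\Gamma(a+1)\le1/((a-\frac12)\sqrt a)$ for $a>\frac12$. So the remaining terms add up to at most
\[
3.73+1.31+\frac52\int_{6/5}^\infty\frac{\mathrm da}{(a-\frac12)\sqrt a}<10.5,
\]
and $\mathfrak s(\frac25)<0$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ALO} V. Anh, N. Leonenko and A. Olenko, \emph{On the rate of convergence to Rosenblatt-type distribution}, arXiv:1412.6860.
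\bibitem{BBNP} H. Bierm\'e, A. Bonami, I. Nourdin and G. Peccati, \emph{Optimal Berry--Esseen rates on the Wiener space: the barrier of third and fourth cumulants}, ALEA \textbf{9} (2012), 473--500.
\bibitem{B} J. Buckley, \emph{Fluctuations in the zero set of the hyperbolic Gaussian analytic function}, Int. Math. Res. Not. (2015); arXiv:1307.6674.
\bibitem{BN} J. Buckley and A. Nishry, \emph{Gaussian complex zeroes are not always normal: limit theorems on the disc}, Probab. Math. Phys. \textbf{3} (2022), 675--706; arXiv:2104.12598.
\bibitem{FL} M. Fenzl and G. Lambert, \emph{Precise deviations for disk counting statistics of invariant determinantal processes}, arXiv:2003.07776.
\bibitem{FMN} V. F\'eray, P.-L. M\'eliot and A. Nikeghbali, \emph{Mod-$\phi$ convergence: normality zones and precise deviations}, Springer, 2016; arXiv:1304.2934.
\bibitem{HKPV} J. B. Hough, M. Krishnapur, Y. Peres and B. Vir\'ag, \emph{Zeros of Gaussian analytic functions and determinantal point processes}, Amer. Math. Soc., 2009.
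\bibitem{HSW} A. Huang, Z. Su and X. Wang, \emph{A quantitative CLT for the zeros of random trigonometric polynomials}, arXiv:2610.16986.
\bibitem{KN} S. Kuzgun and D. Nualart, \emph{Rate of convergence in the Breuer--Major theorem via chaos expansions}, arXiv:1905.04324.
\bibitem{NS} F. Nazarov and M. Sodin, \emph{Fluctuations in random complex zeroes: asymptotic normality revisited}, Int. Math. Res. Not. (2011); arXiv:1003.4251.
\bibitem{NP} I. Nourdin and G. Peccati, \emph{The optimal fourth moment theorem}, Proc. Amer. Math. Soc. \textbf{143} (2015); arXiv:1305.1527.
\bibitem{PV} Y. Peres and B. Vir\'ag, \emph{Zeros of the i.i.d.\ Gaussian power series: a conformally invariant determinantal process}, Acta Math. \textbf{194} (2005), 1--35.
\bibitem{Pi} G. Pisier, \emph{Probabilistic methods in the geometry of Banach spaces}, in Probability and Analysis, Lecture Notes in Math. 1206, Springer, 1986, 167--241.
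\bibitem{RR} A. R\"ollin and N. Ross, \emph{Local limit theorems via Landau--Kolmogorov inequalities}, Bernoulli \textbf{21} (2015), 851--880.
\bibitem{ST} M. Sodin and B. Tsirelson, \emph{Random complex zeroes, I. Asymptotic normality}, Israel J. Math. \textbf{144} (2004), 125--149.
\bibitem{ZG} X. Zhu and F. Guo, \emph{Gaussian zero-count fluctuations in annuli}, arXiv:2610.34229.
\end{thebibliography}

\end{document}
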